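\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Inf}{\mathcal{I}}
\newcommand{\ip}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Gaussian marginals in the full range]{Gaussian marginals of uniformly convex bodies in the full range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
E. Milman showed that, for many uniformly convex bodies in $\R^n$, most marginal densities are Gaussian with small relative error up to a small power of $n$ standard deviations. We show that for every uniformly convex body in isotropic position, most marginal densities at $t$ are Gaussian up to a factor $\exp(O((1+t^4)/n))$, simultaneously for all $|t|\le c\sqrt n$. Both the error and the range are of optimal order. The only assumption needed is that the dual norm have finite cotype, so the result also covers all zonoids. We show that this assumption is necessary: the cross-polytope is the only obstruction.
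\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be uniformly distributed in a centrally-symmetric convex body $K\subset\R^n$, and let $g_\theta$ be the density of $\ip{X,\theta}$ for $\theta\in S^{n-1}$. We call $K$ \emph{isotropic} if $\Cov(X)=I$; this differs by a dilation from the normalization to volume 1. Write $\phi$ for the standard Gaussian density, $\sigma$ for the uniform probability measure on $S^{n-1}$, and $h_K(\xi)=\max_{x\in K}\ip{x,\xi}$ for the dual norm. Klartag's Central Limit Theorem \cite{K07}, conjectured in \cite{ABP,BV}, says that $g_\theta$ is close to $\phi$ for most $\theta$ when $K$ is isotropic. This note asks how far into the tails the approximation persists.

Two examples indicate what may be expected. For the Euclidean ball, $g_\theta(t)$ is proportional to $(1-t^2/(n+2))_+^{(n-1)/2}$. It vanishes beyond $\sqrt{n+2}$, and for $|t|\le\sqrt n/2$,
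\begin{equation}\label{eq:ball}
\log\frac{g_\theta(t)}{\phi(t)}=-\frac{t^4-6t^2+3}{4n}+O\Big(\frac{1+t^6}{n^2}\Big).
\end{equation}
So an error $(1+t^4)/n$ in a range $|t|\le c\sqrt n$ is the most one can hope for. On the other hand, Brunn's theorem gives for every isotropic $K$,
\begin{equation}\label{eq:brunn}
g_\theta(t)\ge g_\theta(0)\Big(1-\frac t{h_K(\theta)}\Big)^{n-1}\ge c\exp\Big(-\frac{2nt}{h_K(\theta)}\Big),\qquad 0\le t\le \frac{h_K(\theta)}2 .
\end{equation}
The isotropic cross-polytope has $h_K(\theta)\ge c\sqrt{n\log n}$ for most $\theta$, so its typical marginals are far from Gaussian beyond $C\sqrt{n/\log n}$.

\medskip

Tail-sensitive estimates were obtained by Sodin \cite{Sodin}. They may be expressed through the quantity
\[
d^T_{Lin}(g_\theta,\phi)=\sup_{0\le t\le T}|g_\theta(t)/\phi(t)-1| .
\]
For general bodies, this is small when $T$ is a small power of $n$ \cite{K07b,EK08}. E. Milman \cite{M} obtained better exponents for uniformly convex bodies, placed in suitable non-isotropic positions. Let $\delta_K$ be the modulus of convexity of $K$, and call $K$ $p$-convex with constant $\alpha$ if $\delta_K(\eps)\ge\alpha\eps^p$. The results of \cite{M} concern $p$-convex bodies with $p<4$, and $p$-convex bodies satisfying an additional type condition. Up to logarithms, they reach $T=n^{1/16}$ for $2$-convex bodies, and $T=n^{1/(3\max(p,p^*))}$ for unit-balls of subspaces of quotients of $L_p$ or of the Schatten class $S_p$. They are deduced from concentration of volume via Sodin's theorem, in a form \cite[Theorem 1.2]{M} which never gives more than $T=n^{1/6}$.

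Much more is now known about general bodies. The thin-shell conjecture \cite{KLthin,CK} and the Kannan--Lov\'asz--Simonovits (KLS) conjecture have been settled; for the latter see \cite{BKL}, which builds on work of Song and Zhang. Removing a logarithm from an estimate of Bobkov, Chistyakov and G\"otze \cite{BCG}, Klartag \cite{K26} obtained the optimal rate $C/n$ for typical marginals in the Kolmogorov metric. That metric, however, carries no information on the relative error for $t\gg\sqrt{\log n}$. Letwin and Mikulincer \cite{LM} showed that every convex body has directions with sub-Gaussian tails. These directions need not be typical, and the estimates hold up to a constant factor in the exponent.

\medskip

We show that the behaviour \eqref{eq:ball} of the Euclidean ball is shared by a wide class of bodies. Recall that a norm has \emph{cotype} $q\in[2,\infty)$ with constant $\kappa$ if
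\[
\Big(\sum\|x_i\|^q\Big)^{1/q}\le\kappa\Big(\E\big\|\sum\eps_ix_i\big\|^2\Big)^{1/2}
\]
for all finite sequences $(x_i)$, where the $\eps_i$ are independent random signs. Throughout, $C,c,C_1,c_1,\ldots$ are positive universal constants.

\begin{thm}\label{thm:main}
Let $K\subset\R^n$ be a centrally-symmetric isotropic convex body whose dual norm $h_K$ has cotype $q$ with constant $\kappa$, and set $\gamma=(2\kappa)^{-Cq}$. Let $1\le m\le\gamma n^{1/4}$. Then for all $\theta$ outside a set of $\sigma$-measure at most $e^{-m}$,
\begin{equation}\label{eq:main}
\Big|\log\frac{g_\theta(t)}{\phi(t)}\Big|\le Cm^2\,\frac{1+t^4}{n}\qquad\text{for all }|t|\le\frac{\gamma\sqrt n}{m}.
\end{equation}
\end{thm}

Since $L_1$ has cotype 2, this applies with universal constants to all zonoids. It also applies to all uniformly convex bodies, without any restriction on the power type or on the type constant:

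\begin{cor}\label{cor:uc}
Let $K\subset\R^n$ be a centrally-symmetric isotropic convex body with $\delta_K(1)\ge\alpha>0$. Then the conclusion of Theorem \ref{thm:main} holds with $\gamma>0$ depending only on $\alpha$. In particular, if $1\le m\le\gamma n^{1/4}$ and $Cm^2/n\le\delta\le1$, then
\[
\sigma\{\theta\,;\,d^T_{Lin}(g_\theta,\phi)\le\delta\}\ge1-e^{-m}\qquad\text{for } T=c\,(\delta n/m^2)^{1/4}.
\]
\end{cor}

For fixed $m$, \eqref{eq:ball} shows that the error and the range in \eqref{eq:main}, as well as this value of $T$, are of optimal order. The cotype assumption is optimal in the following sense.

\begin{cor}\label{cor:char}
Let $\mathcal X$ be an infinite-dimensional Banach space, and let $\mathcal K_n$ be the class of isotropic bodies $K\subset\R^n$ for which $(\R^n,h_K)$ is isometric to a subspace of $\mathcal X$. The following are equivalent:
\begin{enumerate}
\item $\mathcal X$ has finite cotype.
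\item There are $B,\gamma>0$ such that for all large $n$ and all $K\in\mathcal K_n$, at least half of the directions $\theta$ satisfy $|\log(g_\theta(t)/\phi(t))|\le B(1+t^4)/n$ for all $|t|\le\gamma\sqrt n$.
\end{enumerate}
\end{cor}

Instead of the concentration of $|X|$, we study the logarithmic Laplace transform $\Lambda(\xi)=\log\E e^{\ip{\xi,X}}$. Most of the work goes into the following statement.

\begin{thm}\label{thm:laplace}
With the assumptions and notation of Theorem \ref{thm:main}, for all $\theta$ outside a set of $\sigma$-measure at most $e^{-m}/2$,
\begin{equation}\label{eq:laplace}
\Big|\Lambda(s\theta)-\frac{s^2}2\Big|\le C\Big(1+\frac{m^2s^4}n\Big)\qquad\text{for all }0\le s\le\gamma\sqrt{n/m}.
\end{equation}
\end{thm}

In Section \ref{sec:density} we deduce Theorem \ref{thm:main} from Theorem \ref{thm:laplace}. The cotype is used only in Section \ref{sec:cotype}, where we split a Gaussian vector into a part on which $\Lambda$ is controlled and a part which is very small in the dual norm. In Section \ref{sec:mean} we combine this splitting with Eldan's stochastic localization, and obtain a differential inequality for the Gaussian average of $\Lambda$. Section \ref{sec:conc} passes from the average to individual directions.

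We write $G,G',\ldots$ for standard Gaussian vectors, $D(\cdot|\cdot)$ for relative entropy, and $\Inf(\cdot\,;\cdot)$ for mutual information. Inequalities between symmetric matrices are in the sense of quadratic forms. The Ornstein--Uhlenbeck operators are $P_\rho f(x)=\E f(\rho x+\sqrt{1-\rho^2}\,G)$. They are hypercontractive: $\|P_\rho f\|_{1+(p-1)/\rho^2}\le\|f\|_p$ for $p>1$. Standard facts on log-concave measures, such as Borell's lemma and the bound $|x|\le Cn$ on an isotropic body, may be found in \cite{BGVV}. Since $n\ge\gamma^{-4}$ in our theorems, $n$ may always be assumed large.

\section{Gaussian Marginals via the Laplace Transform}\label{sec:density}

The KLS theorem \cite{BKL} states that $\operatorname{Var}f(Y)\le C\,\E|\nabla f(Y)|^2$ for every isotropic log-concave vector $Y$ in $\R^n$ and every locally Lipschitz $f$. We use two standard consequences:
\begin{equation}\label{eq:kls}
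\E\exp\big(c\,\big||Y|-\sqrt n\big|\big)\le C,\qquad \big\|\E\ip{Y,u}\,Y\otimes Y\big\|_{HS}\le C|u| .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:laplace}]
We only consider directions satisfying \eqref{eq:laplace}. Set $R=c_1n^{1/4}/\sqrt m$, with $c_1$ a small constant. As $m\le\gamma n^{1/4}$, we may assume that $R^2/(m+\log n)$ exceeds any given universal constant.

\medskip\noindent\emph{Step 1: large $t$.}
Let $C\le t\le c\min(\gamma\sqrt{n/m},\sqrt n/m)$; this range contains $R$. Put $\ell(s)=\Lambda(s\theta)$. Then $|\ell(s)-s^2/2|\le h$ on $[0,4t]$, where $h=C(1+m^2t^4/n)$ satisfies $1\le h\le t^2/36$. Hence $st-\ell(s)$ is maximal at some $s\in[t/2,3t/2]$, and its maximum is $t^2/2+O(h)$. The log-concave density $e^{sy-\ell(s)}g_\theta(y)$ has mean $t$. If $v$ is its variance, its value at $t$ is comparable to $v^{-1/2}$, so
\[
\log g_\theta(t)=-t^2/2-\tfrac12\log v+O(h).
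\]
Let $Z,Z'$ be independent with this density. For $0\le r\le t/2$,
\[
\log\E\cosh r(Z-Z')=\ell(s+r)+\ell(s-r)-2\ell(s)\in[r^2-4h,r^2+4h].
\]
Taking $r=1$ gives $\log(1+v)\le5h$. For $r=3\sqrt h$ the left-hand side is at least $5$, which by Borell's lemma forces $vr^2\ge c$. Thus $|\log v|\le Ch$, and
\begin{equation}\label{eq:large-t}
|\log(g_\theta(t)/\phi(t))|\le C(1+m^2t^4/n).
\end{equation}

\medskip\noindent\emph{Step 2: complex arguments.}
Let $\mathcal L_\theta(z)=\E e^{z\ip{X,\theta}}$. We claim that, after discarding a further set of directions of measure $e^{-m}/2$,
\begin{align}
|\mathcal L_\theta(z)e^{-z^2/2}-1|&\le C|z|^4/R^4&&\text{if }|z|\le R/3,\label{eq:low}\\
|\mathcal L_\theta(x+iy)|&\le n^{-5}&&\text{if }|x|\le R/200,\ R/5\le|y|\le n^3.\label{eq:high}
\end{align}
Realize $\theta$ as $G/|G|$. With probability $1-e^{-m}/10$ we have $||G|^2-n|\le C\sqrt{mn}$. Define
\[
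\mathcal L(z)=\E_X\,e^{z\ip{G,X}/\sqrt n}\,1_{\{|X|\le2\sqrt n\}} .
\]
By Cauchy--Schwarz, \eqref{eq:laplace} and \eqref{eq:kls}, if $c_1$ is small then
\begin{equation}\label{eq:trunc}
\big|\mathcal L_\theta(z|G|/\sqrt n)-\mathcal L(z)\big|\le Ce^{CR^2-c\sqrt n}\le e^{-R^2},\qquad|\operatorname{Re}z|\le R.
\end{equation}

Write $\mathcal L(z)e^{-z^2/2}=\E_X[w(X)\mathcal E_z]$, where
\[
\mathcal E_z=\exp\Big(\frac{z\ip{G,X}}{\sqrt n}-\frac{z^2|X|^2}{2n}\Big),\qquad w(X)=1_{\{|X|\le2\sqrt n\}}\exp\Big(\frac{z^2(|X|^2-n)}{2n}\Big).
\]
As functions of $G$, $\mathcal E_z=P_\rho\mathcal E_{z/\rho}$. Let $X'$ be an independent copy of $X$. For $|z|=R$, hypercontractivity gives
\[
\big\|\mathcal L(z)e^{-z^2/2}\big\|_{2m}^2\le\E|w(X)w(X')|\exp\big((2m-1)R^2\ip{X,X'}/n\big)\le C .
\]
The last bound follows from H\"older's inequality, \eqref{eq:kls} and Borell's lemma, because $mR^2=c_1^2\sqrt n$ and $|X|,|X'|\le2\sqrt n$. By Cauchy's formula and Markov's inequality, with probability $1-e^{-m}/10$ we have $|\mathcal L(z)e^{-z^2/2}|\le C$ on $|z|\le R/2$. Using \eqref{eq:trunc} and $R^2\,||G|^2/n-1|\le C$, we get $|\mathcal L_\theta(z)e^{-z^2/2}|\le C$ on $|z|\le R/3$. By symmetry and isotropy, $\mathcal L_\theta(z)e^{-z^2/2}-1$ vanishes to order four at $0$. The Schwarz lemma now gives \eqref{eq:low}.

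Next, let $|x|\le R/100$ and $|y|\ge R/10$. Integrating first in $G$,
\begin{align*}
\E|\mathcal L(x+iy)|^2&\le e^{8x^2}\,\E e^{-y^2|X-X'|^2/(2n)}\\
&\le e^{8x^2}\big(e^{-y^2/2}+Ce^{-c\sqrt n}\big)\le Ce^{-R^2/250},
\end{align*}
where we applied \eqref{eq:kls} to $(X-X')/\sqrt2$. Integrate over the part of this region where $|y|\le2n^3$. With probability $1-e^{-m}/10$, the integral of $|\mathcal L|^2$ is at most $Cn^4e^{m-R^2/250}$. The mean value inequality on unit discs and \eqref{eq:trunc} yield \eqref{eq:high}.

\medskip\noindent\emph{Step 3: small $t$.}
Let $|t|\le R/200$, let $\eps=n^{-2}$, and let $\tilde g$ be the convolution of $g_\theta$ with the centered Gaussian density of variance $\eps^2$. We have $g_\theta\le1$, and $g_\theta(\pm R)\ge e^{-CR^2}$ by \eqref{eq:large-t}. So the concave function $\log g_\theta$ is $CR$-Lipschitz on $[-R/2,R/2]$, whence $\tilde g(t)=g_\theta(t)(1+O(1/n))$. By Fourier inversion, with $z=t+iy$,
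\[
\frac{\tilde g(t)}{\phi(t)}=\int_\R\mathcal L_\theta(z)e^{-z^2/2}\,e^{\eps^2z^2/2}\,\phi(y)\,dy .
\]
Use \eqref{eq:low} for $|y|\le R/5$, \eqref{eq:high} for $R/5\le|y|\le n^3$, and $|\mathcal L_\theta(z)|\le\mathcal L_\theta(t)\le Ce^{R^2}$ for $|y|\ge n^3$. The result is
\[
g_\theta(t)/\phi(t)=1+O\big((1+t^4)/R^4\big).
\]
This proves \eqref{eq:main} for $|t|\le c_2R$, if $c_2$ is small. For $|t|\ge c_2R$ we have $m^2t^4/n\ge c$, and \eqref{eq:main} follows from \eqref{eq:large-t}, after adjusting the constant in the definition of $\gamma$.
\end{proof}

\section{Gaussian Vectors in Spaces with Finite Cotype}\label{sec:cotype}

For diagonal matrices with independent entries, estimates of the following kind go back to Maurey and Pisier \cite{MP}. We need a version for matrices which do not commute.

\begin{lem}\label{lem:contraction}
Let $\|\cdot\|$ be a seminorm on $\R^n$ having cotype $q$ with constant $\kappa$. Let $S$ be a random symmetric matrix, independent of $G$, with $S^2\le I$ and $\E S^2\le\delta I$, where $0<\delta\le1/2$. Then
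\[
\E\|SG\|\le C\kappa\,\delta^{1/q}\,\E\|G\| .
\]
\end{lem}

\begin{proof}
Let $(S_i,G_i)$, $1\le i\le N=\lceil1/\delta\rceil$, be independent copies of $(S,G)$. Put $B=\E(I-S^2)^{1/2}$, so that $B\ge(1-\delta)I$. The matrices $V_i=(1-\delta)(I-S_i^2)^{1/2}B^{-1}$ satisfy
\[
\E V_i=(1-\delta)I,\qquad V_iV_i^*\le I-S_i^2 .
\]
Let $\Pi_1=I$, $\Pi_{i+1}=\Pi_iV_i$ and $x_i=\Pi_iS_iG_i$. Summing the inequalities $\Pi_iS_i^2\Pi_i^*\le\Pi_i\Pi_i^*-\Pi_{i+1}\Pi_{i+1}^*$, we see that given $S_1,\ldots,S_N$, the vector $\sum x_i$ is Gaussian with covariance at most $I$. Hence $\E\|\sum x_i\|\le\E\|G\|$.

On the other hand, $\Pi_i$ is independent of $(S_i,G_i)$ and has mean $(1-\delta)^{i-1}I$. So $\E\|x_i\|\ge\frac14\E\|SG\|$ by Jensen's inequality. The law of $(x_i)$ is invariant under changes of signs, so cotype and Kahane's inequality give
\[
\tfrac14N^{1/q}\,\E\|SG\|\le\E\Big(\sum\|x_i\|^q\Big)^{1/q}\le C\kappa\,\E\big\|\sum x_i\big\|\le C\kappa\,\E\|G\| .\qedhere
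\]
\end{proof}

From now on $K$ is as in Theorem \ref{thm:main}.

\begin{prop}\label{prop:split}
There is $1\le M\le(2\kappa)^{Cq}$ such that $\E h_K(G)\le CMn$, and such that the following holds. For every orthogonal projection $Q$ of rank $k$ and every $r\ge1$, we may write $QG=rMb+e$, where $b$ and $e$ are measurable functions of $(Q,G)$ satisfying
\[
\E\Lambda(2b)\le2k,\qquad\E|b|^2\le k,\qquad\E h_K(e)\le CMn\,r^{-4}.
\]
\end{prop}

\begin{proof}
Choose $\delta$ so that the factor $C\kappa\delta^{1/q}$ in Lemma \ref{lem:contraction} equals $(2/\pi)^5$, and let $M=4/\sqrt\delta$. We first describe one step of an iteration.

Let $H$ be a matrix with $\|H\|_{op}\le1$ and rank at most $k$. We work in the range $E$ of $H^*$, and in this paragraph and the next, all Gaussian vectors are projected onto $E$. Let $Y=\sqrt\delta H^*X$ be independent of $G$, and let $e^{-U}$ be the density of $Z=Y+G$. The function $U$ is smooth and even, and $0\le\nabla^2U\le I$. The Cram\'er--Rao inequality gives $\E\nabla^2U(Z)\ge\Cov(Z)^{-1}\ge(1-\delta)I$. By convexity,
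\[
\ip{\nabla U(z),x}\le\ip{\nabla U(z),z}+U(x)-U(0),\qquad U(x)+U(0)\ge2U(x/2).
\]
Therefore
\[
\log\int_Ee^{\frac12\ip{\nabla U(z),x}-U(x)}\,dx\le\tfrac12\ip{\nabla U(z),z}+k\log2 .
\]
The Laplace transform of $Y$ is at most that of $Z$, and $\E\ip{\nabla U(Z),Z}\le k$. Hence $b_0=H\nabla U(Z)/M$ satisfies $\E\Lambda(2b_0)\le2k$. Also $\E|b_0|^2\le\E\tr\nabla^2U(Z)\le k$.

We now use the rotation argument of Maurey and Pisier \cite{Pisier}. Let $\hat G$ be an independent copy of $G$, and let $\beta$ be independent and uniform on $[0,\pi/2]$. Set
\begin{gather*}
G_\beta=G\sin\beta+\hat G\cos\beta,\qquad G'=G\cos\beta-\hat G\sin\beta,\\
S=I-\nabla^2U(Y+G_\beta).
\end{gather*}
Then $G'$ is a standard Gaussian vector independent of $S$, and $0\le S\le I$, $\E S^2\le\delta I$. Integrate the derivative of $G_\beta-\nabla U(Y+G_\beta)$ over $[0,\pi/2]$. The value at $\beta=0$ has mean zero and is independent of $G$, so
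\begin{equation}\label{eq:onestep}
HG=\E\big[Mb_0+\tfrac\pi2HSG'\,\big|\,G\big].
\end{equation}
Extend $S$ by zero on $E^\perp$. Lemma \ref{lem:contraction}, applied to the seminorm $h_K(H\cdot)$, gives $\E h_K(HSG')\le(2/\pi)^5\,\E h_K(HG)$.

The matrix $HS$ again has norm at most $1$ and rank at most $k$. We may therefore apply \eqref{eq:onestep} to $HSG'$, conditionally on $S$ and with fresh auxiliary variables. Starting from $H=Q$, after $J$ steps we obtain
\begin{gather*}
QG=M\sum_{j<J}(\pi/2)^j\,\E[b_j|G]+e,\\
\E h_K(e)\le(2/\pi)^{4J}\,\E h_K(G),
\end{gather*}
where every $b_j$ obeys the same bounds as $b_0$.

Integrating over $\frac34x+\frac14K\subset K$, for a suitable $x\in K$, shows that $\Lambda(2\xi)\ge h_K(\xi)-n\log4$. So the case $Q=I$, $J=1$ gives $\E h_K(G)\le CMn$. In general, take the largest $J$ with $\sum_{j<J}(\pi/2)^j\le r$, so that $(\pi/2)^J\ge cr$, and put $b=r^{-1}\sum_{j<J}(\pi/2)^j\E[b_j|G]$. The bounds on $b$ follow by convexity.
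\end{proof}

\section{The Average of the Laplace Transform}\label{sec:mean}

For a positive semi-definite matrix $A$ with eigenvalues $\alpha_i$, and for $L\ge1$, set
\[
\tr_LA=\sum\min(\alpha_i,L),\qquad N_L(A)=\#\{i\,;\,\alpha_i>L\}.
\]
Our first lemma compares the covariances of two log-concave measures. Related comparisons by transportation of measure appear in Eldan and Klartag \cite{EK14}. We use two recent theorems.
\begin{itemize}
\item The slicing theorem \cite{Guan,KLslice}: a log-concave density on $\R^k$ with covariance $B$ is bounded by $C^k(\det B)^{-1/2}$.
\item The bound of Chen and Klartag \cite[Theorem 1.5 and Section 4]{CK} on Fathi's Stein kernel \cite{Fathi}. Let $Y$ be isotropic and log-concave in $\R^k$, with bounded support, on which the logarithm of its density is smooth with bounded derivatives of all orders. Then there is a matrix field $\tau\ge0$ with $\E\|\tau(Y)\|_{HS}^2\le2k$, such that $\E\ip{Y,\Psi(Y)}=\E\tr(\tau(Y)\nabla\Psi(Y))$ for all smooth $\Psi:\R^k\to\R^k$. In particular $\E\tr\tau(Y)=k$.
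\end{itemize}

\begin{lem}\label{lem:cov}
Let $\nu_0,\nu_1$ be log-concave probability measures on $\R^n$ with invertible covariances $B_0,B_1$, and let $D=D(\nu_0|\nu_1)$. Then
\[
|\tr_LB_0-\tr_LB_1|\le4L\sqrt{nD}.
\]
If $L\ge C$, then also $N_L(B_1)\le N_3(B_0)+4D/\log L$.
\end{lem}

\begin{proof}
For the first claim, it is enough to prove $\tr_LB_0-\tr_LB_1\le4L\sqrt{nD}$ with $D$ replaced by the smaller of $D(\nu_0|\nu_1)$ and $D(\nu_1|\nu_0)$. Let $\Delta=(I-B_0^{-1/2}B_1B_0^{-1/2})_+$. Then $B_1\ge B_0^{1/2}(I-\Delta)B_0^{1/2}$, and the latter matrix has the same spectrum as
\[
(I-\Delta)^{1/2}B_0(I-\Delta)^{1/2}\ge(I-\Delta)^{1/2}\min(B_0,L)(I-\Delta)^{1/2}.
\]
The right-hand side is at most $LI$, so $\tr_LB_1\ge\tr_LB_0-L\tr\Delta$. It remains to bound $\tr\Delta$.

Apply $B_0^{-1/2}$, translate, and project onto the range of $\Delta$, of dimension $k$ say. Relative entropies do not increase, so we may assume that $\nu_0$ is isotropic in $\R^k$ and that $\Cov(\nu_1)=I-\Delta$. We approximate both measures by convolving with a small Gaussian and restricting to a large ball. In this way we may also assume that they have smooth positive densities on a common closed ellipsoid. The Brenier map $\Psi$ from $\nu_0$ to $\nu_1$ is then smooth up to the boundary, by Caffarelli's regularity theory.

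Let $Y\sim\nu_0$, and let $u_i>0$ be the eigenvalues of $\nabla\Psi(Y)$. The change of variables formula, convexity of the potentials and integration by parts give the well-known inequalities (see \cite{Cordero})
\[
D(\nu_1|\nu_0)\ge\E\sum(u_i-1-\log u_i),\qquad D(\nu_0|\nu_1)\ge\E\sum(u_i^{-1}-1+\log u_i).
\]
Both right-hand sides are at least $\frac12\E\sum(1-u_i)_+^2$. Since $\tau\ge0$,
\[
\E\ip{Y,\Psi(Y)}\ge k-\E\tr\big(\tau\,(I-\nabla\Psi)_+\big)\ge k-2\sqrt{kD}.
\]
By Cauchy--Schwarz in an eigenbasis of $\Delta$, the left-hand side is at most $\tr(I-\Delta)^{1/2}\le k-\frac12\tr\Delta$. Thus $\tr\Delta\le4\sqrt{nD}$.

For the second claim, suppose that $k=N_L(B_1)-N_3(B_0)>0$. There is a $k$-dimensional subspace on which $B_1\ge L$ and $B_0\le3$. The marginal of $\nu_0$ on it has entropy at most $Ck$, and the marginal of $\nu_1$ has density at most $C^kL^{-k/2}$. So $D(\nu_0|\nu_1)\ge\frac k2\log L-Ck\ge\frac k4\log L$.
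\end{proof}

We next recall Eldan's stochastic localization \cite{Eldan}, in the form of Lee and Vempala; see \cite{KLthin} for details. Let $\mu$ be a compactly supported isotropic log-concave measure on $\R^n$, and let $(W_t)$ be a standard Brownian motion. Define probability measures $\mu_t$ by
\[
d\mu_t(x)\propto e^{\ip{y_t,x}-t|x|^2/2}\,d\mu(x),\qquad y_t=W_t+\int_0^ta_u\,du,
\]
where $a_t$ is the barycenter of $\mu_t$. The covariance $A_t$ of $\mu_t$ satisfies $A_t\le I/t$, and
\[
da_t=A_t\,dW_t,\qquad dA_t=\mathcal T_t\,dW_t-A_t^2\,dt,
\]
where $\mathcal T_t$ is the centered third moment tensor of $\mu_t$. Moreover,
\[
2\,\E D(\mu_t|\mu)=\E\ip{W_t,a_t}=\int_0^t\E\tr A_u\,du .
\]
Guan's estimate \cite{Guan}, in the form of \cite[Proposition 5.1]{KLthin}, states that $\E N_3(A_t)\le Cn\exp(-t^{-c})$. We only use that
\begin{equation}\label{eq:guan}
\E N_3(A_t)\le Cnt^{10},\qquad0<t\le1 .
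\end{equation}
This implies $\E\tr A_t^3\le Cn$. Working in an eigenbasis of $A_t$, the second inequality in \eqref{eq:kls} and $3\alpha_i\alpha_j\alpha_k\le\alpha_i^3+\alpha_j^3+\alpha_k^3$ give $\|\mathcal T_t\|_{HS}^2\le C\tr A_t^3$. By It\^o's formula, $\E\tr A_t\ge n-Cnt$ and $\E\tr A_t^2\le n+Cnt$. Hence $\E\|A_t-I\|_{HS}^2\le Cnt$, and for $t\le1$ we obtain
\begin{equation}\label{eq:loc}
\begin{gathered}
n-Cnt\le\E\tr_3A_t\le\E\tr A_t\le n,\qquad\E|a_t-W_t|^2\le Cnt^2,\\
nt-Cnt^2\le\E\ip{W_t,a_t}=2\,\E D(\mu_t|\mu)\le nt .
\end{gathered}
\end{equation}

Let $\Lambda_\mu$ be the logarithmic Laplace transform of $\mu$, and define the tilted measure $d\mu^\xi=e^{\ip{\xi,x}-\Lambda_\mu(\xi)}d\mu$. For a probability measure $\nu$ with barycenter $z_\nu$,
\begin{equation}\label{eq:gibbs}
\Lambda_\mu(\xi)=\ip{\xi,z_\nu}-D(\nu|\mu)+D(\nu|\mu^\xi).
\end{equation}

\begin{lem}\label{lem:lower}
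Let $\nu$ be a compactly supported log-concave probability measure on $\R^n$ with invertible covariance $A$. Then for $0\le\lambda\le1/2$,
\[
\E\Lambda_\nu(\lambda G)\ge\tfrac12\lambda^2\tr_3A-C\lambda^4n .
\]
\end{lem}

\begin{proof}
For an isotropic measure $\mu$ and $\lambda\le1$, this follows from \eqref{eq:loc} by inserting $\xi=W_{\lambda^2}$ and the measure $\mu_{\lambda^2}$ in \eqref{eq:gibbs}. In general we may center $\nu$. By Jensen's inequality, applying a linear contraction to $\nu$ does not increase the left-hand side, so we may assume that $A\le3I$. Let $\nu'$ be the image under $(3I-A)^{1/2}$ of the uniform measure on the isotropic cube. Then $\E\Lambda_{\nu'}(\lambda G)\le\frac12\lambda^2\tr(3I-A)$. Now apply the isotropic case to $\nu*\nu'$, whose covariance is $3I$.
\end{proof}

From now on $\mu$ is the uniform probability measure on $K$. The barycenter and covariance of $\mu^\xi$ are $a(\xi)=\nabla\Lambda(\xi)\in K$ and $A(\xi)=\nabla^2\Lambda(\xi)$. Set $F(\lambda)=\E\Lambda(\lambda G)$. We now prove the matching upper bound.

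\begin{prop}\label{prop:mean}
Let $\lambda_1=cM^{-5}$, with $M$ as in Proposition \ref{prop:split}. Then
\begin{equation}\label{eq:mean}
F(\lambda)\le\tfrac12\lambda^2n+C\lambda^4n,\qquad0<\lambda\le\lambda_1 .
\end{equation}
Moreover, every interval $[\lambda_*,2\lambda_*]\subset(0,\lambda_1]$ contains a number $\lambda$ for which
\begin{equation}\label{eq:grad}
\big(\E|a(\lambda G)|^{8/7}\big)^{7/8}\le C\big(\lambda\sqrt n+\lambda^{7/2}n\big).
\end{equation}
\end{prop}

\begin{proof}
We will choose a small universal constant $\eta$, and then a large universal constant $L$. Until then, dependence on them is marked by subscripts. We assume that $\lambda\le\lambda_0:=c_{\eta,L}/M$.

Write $T=\lambda^2$, $W=W_T$, $a=a(W)$ and $A=A(W)$. By \eqref{eq:loc} and \eqref{eq:gibbs}, there is $C_0$ such that
\[
d=d(\lambda):=F(\lambda)-\tfrac12Tn+C_0T^2n\ \ge\ T^2n+\E D(\mu_T|\mu^W).
\]
Lemma \ref{lem:cov}, applied to $\mu_T$ and $\mu^W$, together with \eqref{eq:guan} and \eqref{eq:loc}, gives
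\begin{equation}\label{eq:trace}
|\E\tr_LA-n|\le C_L\sqrt{nd},\qquad\E N_L(A)\le CT^2n+4d/\log L .
\end{equation}
Let $\tilde X$ have conditional law $\mu^W$ given the Brownian path, and let $\bar\mu$ be its unconditional law. Define
\[
\Gamma=T\,\E\tr(A-L)_++D(\bar\mu|\mu)\ \ge0 .
\]
We will bound $\Gamma$ in terms of the derivative $d'$, and then $d$ by a small multiple of $\Gamma$.

\medskip\noindent\emph{Step 1: bounding $\Gamma$.}
Gaussian integration by parts gives
\[
T\,\E\tr A=\E\ip{W,a}=\lambda F'\le Tn+\lambda d' .
\]
By \eqref{eq:trace}, the first term of $\Gamma$ is at most $\lambda d'+C_LT\sqrt{nd}$. For the second term,
\[
D(\bar\mu|\mu)=\E D(\mu^W|\mu)-\Inf(W;\tilde X)=\lambda F'-F-\Inf(W;\tilde X).
\]
Given $\tilde X=x$, the vector $W/\lambda$ has density proportional to $\exp(-|g|^2/2+\lambda\ip{g,x}-\Lambda(\lambda g))$. By the Brascamp--Lieb inequality, its conditional covariance $\Sigma$ is at most $\E[(I+TA)^{-1}|\tilde X]$. Since Gaussians maximize entropy for a given covariance,
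\begin{align*}
\Inf(W;\tilde X)&\ge-\tfrac12\E\log\det\Sigma\ge\tfrac12\E\tr(I-\Sigma)\\
&\ge\frac{T\,\E\tr_LA}{2(1+TL)}\ge\tfrac12Tn-C_LT\sqrt{nd}.
\end{align*}
As $F\ge\frac12Tn-C_0T^2n$, the second term of $\Gamma$ obeys the same bound as the first. Consequently
\begin{equation}\label{eq:Gamma}
\Gamma\le2\lambda d'+d+C_LT^2n .
\end{equation}

\medskip\noindent\emph{Step 2: a maximum principle.}
Put $s=y_T-Ta_T$. By It\^o's formula, $s=W-\zeta$, where $\zeta=\int_0^TtA_t\,dW_t$. Consider
\begin{align*}
\psi(z)&=\log\int e^{\ip{s,x}-T|x-z|^2/2}\,d\mu(x)\\
&=\sup_\nu\Big\{\ip{s,z_\nu}-\frac T2\int|x-z|^2d\nu-D(\nu|\mu)\Big\}.
\end{align*}
This function is concave, by Pr\'ekopa's theorem. At $z=a_T$ the optimal measure is $\mu_T$, whose barycenter is $a_T$. Hence $\nabla\psi(a_T)=0$, and $a_T$ is a global maximum of $\psi$. Since $\E\ip{\zeta,a_T}\ge0$, \eqref{eq:loc} gives
\[
\E\psi(a_T)=\E\big[\ip{s,a_T}-\tfrac T2\tr A_T-D(\mu_T|\mu)\big]\le CT^2n .
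\]

The Hessian of $\psi$ at $z$ is $T^2B-TI$, where $B$ is the covariance of the tilt of $\mu_T$ by $T(z-a_T)$. If $A_T\le3I$ and $T|z-a_T|\le c$, then $B\le CI$ by Borell's lemma, so the Hessian is at most $-TI/2$. Let $\omega$ be the convex function equal to $Tu^2$ for $0\le u\le1/T$, and to $2u-1/T$ for $u\ge1/T$. By concavity, for all $z$,
\[
\psi(z)\le\psi(a_T)-c\,\Omega(z),\qquad\Omega(z):=1_{\{A_T\le3I\}}\,\omega(|z-a_T|).
\]
Taking $z=z_\nu$, we find that every probability measure $\nu$ on $K$ satisfies
\begin{equation}\label{eq:tangent}
\ip{s,z_\nu}-\tfrac T2\tr\Cov(\nu)-D(\nu|\mu)+c\,\Omega(z_\nu)\le\psi(a_T).
\end{equation}

Fix the Brownian path, and let $\alpha_i$ be the eigenvalues of $A$. Observe the coordinates of $\tilde X$ along the eigenvectors with $\alpha_i>L$, each with independent Gaussian noise of variance $1/T$. Let $\nu$ be the posterior law of $\tilde X$. The average of $\nu$ over the observation is $\mu^W$. By the capacity bound for the Gaussian channel, the average of $D(\nu|\mu)$ is at most
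\[
D(\mu^W|\mu)+\tfrac12\sum_{\alpha_i>L}\log(1+T\alpha_i).
\]
By comparison with the best linear estimator, the average of $\tr\Cov(\nu)$ is at most $\tr_LA+\sum_{\alpha_i>L}\alpha_i/(1+T\alpha_i)$. Now average \eqref{eq:tangent}, using $D(\mu^W|\mu)=\ip{W,a}-\Lambda(W)$ and the convexity of $\Omega$:
\[
\Lambda(W)+c\,\Omega(a)\le\psi(a_T)+\ip{\zeta,a}+\tfrac T2\tr_LA+\sum_{\alpha_i>L}\log(1+T\alpha_i).
\]
Since $TL\le1$, each logarithm is at most $C_\eta+\eta T(\alpha_i-L)$. Choose $L$ so that $4C_\eta/\log L\le\eta$. Taking expectations and using \eqref{eq:trace},
\begin{equation}\label{eq:step2}
d+c\,\E\Omega(a)\le\E\ip{\zeta,a}+2\eta(d+\Gamma)+C_{\eta,L}T^2n .
\end{equation}

\medskip\noindent\emph{Step 3: bounding $\E\ip{\zeta,a}$.}
Let $Q_t$ be the spectral projection of $A_t$ corresponding to $(3,\infty)$, so that $tA_t\le3tI+Q_t$. The vector $G_t=(W_T-W_t)/\sqrt{T-t}$ is standard Gaussian and independent of $Q_t$. By the Clark--Ocone formula and integration by parts in $G_t$,
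\begin{equation}\label{eq:zeta}
\E\ip{\zeta,a}=\int_0^Tt\,\E\tr(A_tA)\,dt\le3T^2\,\E\tr A+\int_0^T\frac{\E\ip{Q_tG_t,a}}{\sqrt{T-t}}\,dt .
\end{equation}
The first term on the right is at most $3LT^2n+3T\Gamma$.

Fix $t$, and apply Proposition \ref{prop:split} conditionally on $Q_t$, with $r=\eta/(\lambda M)\ge1$. By \eqref{eq:guan}, we get $Q_tG_t=(\eta/\lambda)b+e$ with
\[
\E\Lambda(2b)+\E|b|^2\le CnT^{10},\qquad\E\ip{e,a}\le\E h_K(e)\le C_\eta\lambda^4M^5n .
\]
The point is that $b$ is so short that a slightly blurred copy of it carries little information. Let $\tilde b=b+\lambda^3G'$, with $G'$ independent of everything else. Apply \eqref{eq:gibbs} to the conditional law of $\tilde X$ given $\tilde b$:
\[
\E\ip{b,a}=\E\ip{\tilde b,\tilde X}\le\E\Lambda(\tilde b)+D(\bar\mu|\mu)+\Inf(\tilde X;\tilde b).
\]
Here $\Inf(\tilde X;\tilde b)\le\Inf(b;\tilde b)\le\E|b|^2/(2\lambda^6)\le CT^2n$. By convexity,
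\[
2\,\E\Lambda(\tilde b)\le\E\Lambda(2b)+F(2\lambda^3)\le CT^2n+2\lambda^2F(\lambda)\le Cd .
\]
Hence $\E\ip{b,a}\le C(d+\Gamma)$. Since $\int_0^T(T-t)^{-1/2}dt=2\lambda$, inequalities \eqref{eq:step2} and \eqref{eq:zeta} give
\begin{equation}\label{eq:step3}
d+c\,\E\Omega(a)\le C_1\eta(d+\Gamma)+C_{\eta,L}\big(\lambda^4+(\lambda M)^5\big)n,
\end{equation}
where $C_1$ does not depend on $\eta$ or $L$.

\medskip\noindent\emph{Step 4: the differential inequality.}
Fix $\eta=1/(14C_1)$. Then \eqref{eq:Gamma} and \eqref{eq:step3} yield
\[
6d\le\lambda d'+C\big(\lambda^4+(\lambda M)^5\big)n,\qquad0<\lambda\le\lambda_0=c/M .
\]
By Proposition \ref{prop:split}, $F(\lambda_0)\le\lambda_0\,\E h_K(G)\le Cn$, so $d(\lambda_0)\le Cn$. Integrating $(\lambda^{-6}d)'$ from $\lambda$ to $\lambda_0$, we obtain
\[
d(\lambda)\le C\big(\lambda^4+(\lambda M)^5\big)n .
\]
For $\lambda\le\lambda_1$ this is at most $C\lambda^4n$, which proves \eqref{eq:mean}.

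Since $0\le d\le C\lambda^4n$, every interval $[\lambda_*,2\lambda_*]\subset(0,\lambda_1]$ contains a point $\lambda$ with $\lambda d'\le C\lambda^4n$. At this point, \eqref{eq:Gamma} and \eqref{eq:step3} give $\Gamma+\E\Omega(a)\le C\lambda^4n$. We claim that $|a|\le Z_1+Z_2$, where
\[
\E Z_1^2\le C\lambda^2n,\qquad\E Z_2\le C\lambda^4n,\qquad0\le Z_2\le Cn .
\]
This implies \eqref{eq:grad}, because $\|Z_2\|_{8/7}\le C(\lambda^4n)^{7/8}n^{1/8}$.

If $\lambda\ge n^{-1/8}$, take $Z_1=0$ and $Z_2=|a|$. Indeed, by \eqref{eq:kls} and the entropy inequality,
\[
\E|a|\le\E|\tilde X|\le C\sqrt n+CD(\bar\mu|\mu)\le C\lambda^4n .
\]
If $\lambda<n^{-1/8}$, let $\mathcal A$ be the event that $A_T\le3I$ and $|a-a_T|\le1/T$. Take $Z_1=|a_T|+|a-a_T|1_{\mathcal A}$ and $Z_2=|a-a_T|1_{\mathcal A^c}$. Then $\E Z_1^2\le CTn+2\,\E\Omega(a)/T\le C\lambda^2n$. By \eqref{eq:guan}, $\E Z_2\le\E\Omega(a)+Cn^2T^{10}\le C\lambda^4n$.
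\end{proof}

\section{Concentration of the Laplace Transform}\label{sec:conc}

It remains to control $\Lambda$ along a whole ray, for most rays. Set
\[
\Phi(\xi)=\Lambda(\xi)-\tfrac12|\xi|^2,\qquad u(\xi)=n-\tr_3A(\xi).
\]
We begin with a lower bound, which holds with very high probability.

\begin{lem}\label{lem:lowerprob}
Let $n^{-1/4}\le\lambda\le1$. With probability at least $1-Ce^{-c\sqrt n}$, every point $\xi$ of the segment $[0,\lambda G]$ satisfies
\begin{equation}\label{eq:lowerprob}
\Phi(\xi)\ge\lambda^2u(\xi)_+-C\lambda^4n .
\end{equation}
\end{lem}

\begin{proof}
Fix $\beta\in\{0,\lambda^2\}$, and define
\[
V(\xi)=\sup_\nu\Big\{\tfrac12|z_\nu|^2-D(\nu|\mu)+\beta\big(\tr_3\Cov(\nu)-n\big)-|z_\nu-\xi|^2\Big\},
\]
where $\nu$ runs over the log-concave probability densities on $K$. Clearly $V\le Cn^2$. For $0<t\le\lambda^2$, choosing $\nu=\mu_t$ and using \eqref{eq:loc} gives $\E V(W_t)\ge-C\lambda^4n$. Since $\lambda^4n\ge1$, it follows that
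\[
\P\big(V(\sqrt t\,G)\ge-2C\lambda^4n\big)\ge c/n^2 .
\]
By the Gaussian isoperimetric inequality, the $\lambda\sqrt n$-neighbourhood of this event has probability at least $1-Ce^{-c\sqrt n}$. Take a union bound over $\sqrt t\in n^{-1}\mathbb Z\cap(0,\lambda]$, and require also that $|G|\le2\sqrt n$. With the stated probability, every $\xi\in[0,\lambda G]$ is then within $2\lambda^2\sqrt n$ of a point $\xi_0$ with $V(\xi_0)\ge-C\lambda^4n$.

Let $\nu$ be nearly optimal for $V(\xi_0)$. Since $\frac12|z_\nu-\xi|^2\le|z_\nu-\xi_0|^2+|\xi-\xi_0|^2$, identity \eqref{eq:gibbs} gives
\[
\Phi(\xi)-D(\nu|\mu^\xi)+\beta\big(\tr_3\Cov(\nu)-n\big)\ge-C\lambda^4n .
\]
By Lemma \ref{lem:cov}, $\beta\tr_3\Cov(\nu)\le\beta\tr_3A(\xi)+D(\nu|\mu^\xi)+C\beta^2n$. So $\Phi(\xi)\ge\beta u(\xi)-C\lambda^4n$, for both values of $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:laplace}]
We may take $\gamma\le c\lambda_1$. In each interval $[2^jn^{-1/4},2^{j+1}n^{-1/4}]\subset(0,\lambda_1]$, $j\ge0$, select a number $\lambda$ satisfying \eqref{eq:grad}. Fix one such $\lambda$, and let $f(x)=\Lambda(\lambda x)-F(\lambda)$. By the Gaussian Poincar\'e inequality in $L_{8/7}$ \cite{Pisier},
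\[
\|f\|_{8/7}\le C\lambda^4n\,\eps(\lambda),\qquad\eps(\lambda):=\frac1{\lambda^2\sqrt n}+\sqrt\lambda .
\]
The sum of $\eps(\lambda)$ over the selected values of $\lambda$ is at most $C$.

Let $\rho_0=(7m)^{-1/2}$ and $f^*=\sup_{0\le\rho\le\rho_0}|P_\rho f|$. Stein's maximal inequality for symmetric Markov semigroups \cite{Stein}, whose constant in $L_p$ is bounded for $p\ge2$, and hypercontractivity give
\[
\|f^*\|_{m+1}\le C\|P_{\rho_0}f\|_{m+1}\le C\|f\|_{8/7}.
\]
By Markov's inequality and a union bound, the following hold with probability at least $1-e^{-m}/2$, for all selected $\lambda$ simultaneously: the conclusion of Lemma \ref{lem:lowerprob}, and
\[
f^*(G)\le C\lambda^4n,\qquad\big||G|^2-n\big|\le C\sqrt{mn}.
\]

Fix such a $G$, and let $\xi=\rho\lambda G$ with $0\le\rho\le\rho_0$. Apply Lemma \ref{lem:lower} to the measure $\mu^\xi$, whose logarithmic Laplace transform is $\Lambda(\xi+\cdot)-\Lambda(\xi)$:
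\begin{align*}
F(\lambda)+f^*(G)&\ge\E_{G'}\Lambda\big(\xi+\lambda\sqrt{1-\rho^2}\,G'\big)\\
&\ge\Lambda(\xi)+\tfrac12\lambda^2(1-\rho^2)\big(n-u(\xi)\big)-C\lambda^4n .
\end{align*}
Note that $\rho^2\lambda^2\,||G|^2-n|\le C\lambda^2\sqrt n\le C\lambda^4n$. Together with \eqref{eq:mean}, this gives
\[
\Phi(\xi)\le\tfrac12\lambda^2u(\xi)_++C\lambda^4n .
\]
Comparing with \eqref{eq:lowerprob}, we conclude that $\lambda^2u(\xi)_+\le C\lambda^4n$, and hence $|\Phi(\xi)|\le C\lambda^4n$.

Finally, let $\theta=G/|G|$ and $0\le s\le\gamma\sqrt{n/m}$. There is a selected $\lambda$ with $s\le\rho_0\lambda|G|$, and the smallest one satisfies $\lambda\le C(n^{-1/4}+s\sqrt{m/n})$. Therefore $|\Phi(s\theta)|\le C(1+m^2s^4/n)$.
\end{proof}

This also completes the proof of Theorem \ref{thm:main}. We turn to the corollaries.

\begin{proof}[Proof of Corollary \ref{cor:uc}]
For $x,y\in K$ we have $\min_\pm\|x\pm y\|_K\le\max(1,2-2\alpha)<2$. By Pisier's theorem on spaces not containing almost isometric copies of $\ell_1^k$, the norm $\|\cdot\|_K$ has some type $s>1$, with $s$ and the type constant depending only on $\alpha$. The dual norm then has cotype $s/(s-1)$, with constant at most this type constant; see \cite{MS} for both facts. So Theorem \ref{thm:main} applies. The stated value of $T$ is at most $\gamma\sqrt n/m$, and \eqref{eq:main} gives the bound on $d^T_{Lin}$.
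\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:char}]
Theorem \ref{thm:main} with $m=1$ shows that (1) implies (2). Suppose that $\mathcal X$ has no finite cotype. By the Maurey--Pisier theorem \cite{MP}, it contains $(1+\eps)$-isomorphic copies of $\ell_\infty^n$ for all $n$ and all $\eps>0$. Hence $\mathcal K_n$ contains bodies arbitrarily close to the isotropic cross-polytope. For these, $h_K(\theta)\ge cn\|\theta\|_\infty\ge c'\sqrt{n\log n}$ on a set of directions of measure $3/4$.

Assume (2), and let $t=\gamma'\sqrt n$ with $\gamma'=\min(\gamma,(4B)^{-1/2})$. For large $n$, some direction satisfies both $g_\theta(t)\le\exp(-\gamma'^2n/4)$ and, by \eqref{eq:brunn}, $g_\theta(t)\ge c\exp(-C\gamma'n/\sqrt{\log n})$. This is a contradiction.
\end{proof}

\begin{rem}
For fixed $m$, $q$ and $\kappa$, the dependence of Theorem \ref{thm:main} on $n$ and $t$ cannot be improved. We do not claim that the dependence on these three parameters is optimal.
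\end{rem}

\end{document}
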